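\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\title{Discrete Riemann Surfaces Generated by\\
Conformal Maps of Triangles and Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Surf}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sieg}{\mathfrak{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
The graph of a conformal map between two polygons extends by Schwarz
reflection to a Riemann surface in $\CC^{2}$. Elser showed that maps of
right triangles, with the right angles corresponding, give exactly seven
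surfaces whose sections are discrete point sets. We remove the
restriction on the triangles: there are exactly thirty-five such
surfaces, twenty-three periodic and twelve quasiperiodic. This follows
from a necessary and sufficient condition for discreteness that holds
for all polygons. With four vertices the list is already infinite, and
convex quadrilaterals give infinitely many quasiperiodic surfaces with
rotational symmetry of each of the orders 3, 4, 6, 8 and 12. Five-fold
symmetry is exceptional. Using the Andr\'e--Oort theorem we show that
convex polygons, with any number of sides, give only finitely many
discrete surfaces of pentagonal or decagonal type, and that the
octagonal and dodecagonal ones form finitely many linear families.
\end{abstract}

\section{Introduction}

The atomic positions in a quasicrystal are commonly described as a
section of a periodic object in a space of higher dimension. For a
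planar structure, this object is a surface $\Surf$ in a product
$X\times Y$ of two planes, and each $x\in X$ determines the point set
\begin{equation}\label{section}
\A(x)=\{y\in Y\colon (x,y)\in\Surf\}.
\end{equation}
When $\Surf$ is a union of flat pieces, the points of $\A(x)$ jump as
$x$ varies. Elser \cite{Elser} proposed taking $X=Y=\CC$ and letting
$\Surf$ be a Riemann surface, so that the points move analytically
except at isolated branch points. His surfaces are obtained from the
graph of a conformal map between triangles $P\subset X$ and
$Q\subset Y$ by repeated reflection in its edges.

Most choices of $P$ and $Q$ are of no use in crystallography, because
the sets \eqref{section} are not discrete. Elser decided the question of
discreteness when both triangles have a right angle and the map takes
one right angle to the other. He found seven surfaces, four of them
quasiperiodic, by bounding the order of a rotation and examining the
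remaining cases by computer. We know of no later extension of this
classification.

Our starting point is a test for discreteness that applies to any
conformal map of polygons and involves only the vertices (Theorem
\ref{criterion}). For rotational symmetry of order 5, 8, 10 or 12 it
says that $Q$ must be a Galois conjugate of $P$. Conjugate triangles are
familiar in other settings: they are the associated triangles of Aurell
and Itzykson \cite{AI}, and the lattices they produce belong to factors
of the Jacobians of Fermat curves \cite{KR}. With this test the
classification for arbitrary triangles can be done by hand. There are
thirty-five surfaces (Theorem \ref{triangles}).

A new difficulty appears with more than three vertices, since a polygon
and its conjugate need not be related by a conformal map that respects
the vertices. Whether they are is a question about special values of
hypergeometric functions. Wolfart \cite{Wolfart} and Cohen and Wolfart
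\cite{CW} related questions of this kind to abelian varieties with
complex multiplication, and Cohen and W\"ustholz \cite{CWu} connected
them with the Andr\'e--Oort conjecture; see also \cite{EY,DTT}, and
\cite{Moonen} for families of cyclic covers. We borrow this strategy,
along with Tsimerman's proof of the conjecture \cite{Tsimerman}. Those
applications ask whether the special parameters are Zariski dense in an
entire family. Here we need to control all of its subvarieties, which
convexity makes possible.

The outcome for convex polygons is Theorem \ref{convex}. Apart from two
explicit classes, the discrete surfaces form finitely many linear
families with symmetry of order 8 or 12, together with finitely many
individual surfaces with symmetry of order 5 or 10. The distinction is
real, as infinite families of orders 8 and 12 arise from trapezoids. The
theorem does not enumerate these finite sets, and we prove no finiteness
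statement for nonconvex polygons.

\section{Riemann surfaces generated by conformal maps of polygons}

\subsection{Polygonal graphs}

We keep the terminology of \cite{Elser} where possible. A \emph{polygon}
is the bounded domain enclosed by a simple closed polygonal curve.

\begin{defn}
Let $f\colon P\to Q$ be a conformal bijection between polygons
$P\subset X$ and $Q\subset Y$, not of the form $ax+b$. We call
$P|Q=\{(x,f(x))\colon x\in P\}$ a \emph{polygonal graph}, or just a
\emph{graph}, and write $\bar P|\bar Q$ for its closure. A point
$(x,y)$ of the closure is a \emph{vertex} if $x$ is a corner of $P$ or
$y$ is a corner of $Q$. The graph is \emph{triangular} if it has three
vertices, and \emph{convex} if $P$ and $Q$ are convex.
\end{defn}

\begin{notation}
The vertices, in counterclockwise order, are $v_j=(x_j,y_j)$,
$j=1,\dots,N$, with indices read modulo $N$. The interior angles of $P$
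and $Q$ at $v_j$ are $\alpha_j,\beta_j\in(0,2\pi)$; they are not both
equal to $\pi$. Elements of $X\times Y=\CC\times\CC$ are multiplied
componentwise.
\end{notation}

Let $\sigma_j$ act on $X$ by reflection in the line $x_jx_{j+1}$ and on
$Y$ by reflection in the line $y_jy_{j+1}$. These maps generate the
\emph{edge group} $G$. By the reflection principle, the analytic
continuation of the graph, with its vertices included, is
\begin{equation}
[P|Q]=G(\bar P|\bar Q).
\end{equation}

\begin{defn}
The surface $[P|Q]$, and also the graph $P|Q$, is \emph{discrete} if all
the sections \eqref{section} are discrete. Two graphs, or two surfaces,
are \emph{equivalent} if they are related by a \emph{linear
transformation} $(x,y)\mapsto(ax+b,cy+d)$, $ac\neq0$.
\end{defn}

The holomorphic elements of $G$ form a subgroup $G^{+}$ of index two. It
is generated by the rotations $r_j=\sigma_{j-1}\sigma_j$, which satisfy
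$r_1\cdots r_N=1$ and are given by
\begin{equation}\label{rotation}
r_j(v)=h_jv+(1-h_j)v_j,\qquad h_j=(e^{2i\alpha_j},e^{2i\beta_j}).
\end{equation}
Let $H$ be the abelian group generated by the $h_j$, and $\Lambda$ the
group of translations in $G$, regarded as vectors in $X\times Y$. Then
$G^{+}/\Lambda\simeq H$ and $H\Lambda=\Lambda$. Computing the commutator
of $r_i$ and $r_j$ we find
\begin{equation}\label{commutator}
(1-h_i)(1-h_j)(v_i-v_j)\in\Lambda .
\end{equation}

\subsection{The lattice group}

Parameterize the graph by the upper half plane, with the vertices at
$t_1=0$, $t_2=1<t_3<\dots<t_N=\infty$. The Schwarz--Christoffel formula
\cite{Ahlfors} says that $dx$ and $dy$ are constant multiples of
\begin{equation}\label{SC}
\omega_X=\prod_{j<N}(z-t_j)^{\alpha_j/\pi-1}dz,\qquad
\omega_Y=\prod_{j<N}(z-t_j)^{\beta_j/\pi-1}dz .
\end{equation}
Continuation along a loop that avoids the $t_j$ changes $(x,y)$ by an
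element of $G^{+}$, and every element occurs. Suppose $H$ is finite. The
loops that act by translations then define a compact Riemann surface
$C$, a Galois cover of the $z$-sphere with group $H$, whose ramification
index over $t_j$ is the order of $h_j$. This is the usual unfolding of
rational billiards, applied to both polygons at once. The forms $dx$ and
$dy$ are holomorphic on $C$, and $\Lambda$ is the group of periods of
the pair $(dx,dy)$.

\begin{lem}\label{spans}
If $H$ is finite, then $\Lambda$ spans $X\times Y$ over $\RR$.
\end{lem}
\begin{proof}
Otherwise $\operatorname{Re}(ax+by)$ vanishes on $\Lambda$ for some
$(a,b)\neq(0,0)$. It then defines a single-valued harmonic function on
$C$, which must be constant. So $ax+bf(x)$ is constant, contrary to our
assumption on $f$.
\end{proof}

Elser proved that the translations of a discrete surface form a discrete
group. The next Lemma uses a variant of his argument, and adds that the
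rank is always four and that the converse holds.

\begin{lem}\label{lattice}
For a polygonal graph the following are equivalent:
\begin{enumerate}
\item[(i)] $[P|Q]$ is discrete;
\item[(ii)] for some $x_0\in P$, the point $f(x_0)$ is isolated in
$\A(x_0)$;
\item[(iii)] $\Lambda$ is discrete;
\item[(iv)] $H$ is finite and $\Lambda$ is a discrete lattice of rank
four.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly (i) implies (ii). Assume (ii). If $(u,v)\in\Lambda$ is small,
then $f(x_0-u)+v$ belongs to $\A(x_0)$ and is close to $f(x_0)$, so
\begin{equation}
f(x_0-u)+v=f(x_0).
\end{equation}
By continuity this holds for all small $(u,v)$ in the closure of
$\Lambda$. If $\Lambda$ were not discrete, its closure would contain a
line $\RR(u_0,v_0)$, and $f(x_0-su_0)=f(x_0)-sv_0$ for small real $s$.
Here $u_0\neq0$, since otherwise $v_0=0$ too. Then $f$ would be linear
on a segment and hence on $P$. This proves (iii).

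Assume (iii). Applying \eqref{commutator} to two corners of $P$, and to
two corners of $Q$, we see that $\Lambda$ lies in neither coordinate
plane. A group is not the union of two proper subgroups, so some
$\lambda\in\Lambda$ has both coordinates nonzero. Then
$h\mapsto h\lambda$ injects $H$ into a bounded subset of $\Lambda$.
Hence $H$ is finite, and Lemma \ref{spans} gives (iv).

Assume (iv). As $\Lambda$ has finite index in $G$, a bounded set meets
only finitely many of the graphs $g(\bar P|\bar Q)$, $g\in G$. Each of
them contributes at most one point to a section, and (i) follows.
\end{proof}

The proof of (iii) applies equally to the group of all translations that
preserve a discrete surface, so $\Lambda$ has finite index in that
group. The rank of $\Lambda\cap Y$ therefore depends only on the
surface. We call the surface \emph{periodic} if this rank is two and
\emph{quasiperiodic} otherwise.

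\subsection{The discreteness criterion}

\begin{defn}
A polygon is \emph{kaleidoscopic} if the reflections in its sides
generate a discrete group of motions of the plane.
\end{defn}

By the classification of plane reflection groups, this means that the
sides lie on the mirrors of a group whose chamber is a rectangle or a
triangle with angles $(\frac\pi3,\frac\pi3,\frac\pi3)$,
$(\frac\pi4,\frac\pi4,\frac\pi2)$ or $(\frac\pi6,\frac\pi3,\frac\pi2)$.

\begin{defn}
Let $k$ be a unit modulo $n$. A graph has \emph{type} $(n,k)$ if
$\alpha_j=\pi a_j/n$ and $\beta_j=\pi b_j/n$, with integers $a_j,b_j$
such that
\begin{equation}
\gcd(n,a_1,\dots,a_N)=1,\qquad b_j\equiv ka_j\pmod n .
\end{equation}
\end{defn}

\begin{notation}
For a graph of type $(n,k)$ we put $\zeta=e^{2\pi i/n}$ and
$K=\QQ(\zeta)$, a field of degree $\phi(n)$. The automorphism
$\zeta\mapsto\zeta^k$ of $K$ is written $\kappa$. We let $c\in K$ act on
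$X\times Y$ as multiplication by $(c,\kappa c)$, and denote by $M$ the
$K$-span of the vectors $v_j-v_1$.
\end{notation}

In this situation $H$ is cyclic of order $n$, with generator
$h=(\zeta,\zeta^k)$, and $h_j=h^{a_j}$. No $h_j$ is the identity, since
that would require $\alpha_j=\beta_j=\pi$. In particular none of the
angles equals $\pi$.

\begin{lem}\label{module}
For a graph of type $(n,k)$, the group $\Lambda$ is finitely generated,
its rational span is $M$, and $4\leq\dim_{\QQ}M\leq(N-2)\phi(n)$.
\end{lem}
\begin{proof}
Put $v_1=0$. Since $r_1,\dots,r_{N-1}$ generate $G^{+}$, equation
\eqref{rotation} shows that $\Lambda$ is a $\ZZ[\zeta]$-submodule of
$\sum_{j=2}^{N-1}\ZZ[\zeta]v_j$. By \eqref{commutator} it contains a
nonzero $K$-multiple of each of $v_2,\dots,v_N$. Thus
\[
M\subset\QQ\Lambda\subset\sum_{j=2}^{N-1}Kv_j\subset M .
\]
The lower bound on the dimension comes from Lemma \ref{spans}.
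\end{proof}

\begin{thm}\label{criterion}
A polygonal graph is discrete if and only if
\begin{enumerate}
\item[(A)] $P$ and $Q$ are both kaleidoscopic, or
\item[(B)] it has type $(n,k)$ with $n\in\{2,3,4,5,6,8,10,12\}$, and
$\dim_{\QQ}M=4$.
\end{enumerate}
In case (A) the surface is periodic. For a graph of type $(n,k)$ with
$n=5,8,10$ or $12$, normalized by $v_1=(0,0)$ and $v_2=(1,1)$, condition
(B) is equivalent to
\begin{equation}\label{conjugate}
x_j\in K,\qquad y_j=\kappa x_j\qquad(j=1,\dots,N),
\end{equation}
and it implies $k\not\equiv\pm1$ and $\Lambda\cap Y=0$.
\end{thm}
\begin{proof}
Let $G_P$ and $G_Q$ be the reflection groups of the two polygons, which
are the projections of $G$. In case (A), $\Lambda$ lies in the product
of their translation lattices and so is discrete. Having rank four, it
has finite index in that product, and the surface is periodic. In case
(B), $\Lambda$ is a free abelian group of rank four that spans
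$X\times Y$, and again it is discrete.

Conversely, suppose the graph is discrete. Then $H$ is finite, and its
rational span $R\subset\CC\times\CC$ is a ring whose elements have
algebraic coordinates. Suppose some nonzero element of $R$ has a zero
coordinate, say $(c,0)\in R$. The number $1$ is a rational polynomial in
$c$ without constant term, so $R$ contains $(1,0)$, and hence $(0,1)$.
For some integer $m>0$, multiplication by $(m,0)$ and by $(0,m)$
therefore maps $\Lambda$ into itself. It follows that the projections of
$\Lambda$ to $X$ and $Y$ are discrete. They have finite index in $G_P$
and $G_Q$, which gives (A).

If $R$ has no such element, both projections are injective on $H$. Then
$H$ is cyclic of some order $n$, generated by an element
$(\zeta,\zeta^k)$ with $k$ a unit, and the graph has type $(n,k)$. By
Lemmas \ref{lattice} and \ref{module}, $\dim_{\QQ}M=4$. So $\phi(n)$
divides four, which gives (B).

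When $\phi(n)=4$, condition (B) says that $M=Kv_2$, which is
\eqref{conjugate}. The projection of $M$ to $X$ is then injective, so
$\Lambda\cap Y=0$. If $k\equiv\pm1$, then $M$ would lie in the real
plane $y=x$ or $y=\bar x$, contrary to Lemma \ref{spans}.
\end{proof}

\section{Classification of discrete Riemann surfaces generated by
conformal maps of triangles}

\subsection{Primitive graphs}

Two triangles, with their vertices matched in counterclockwise order,
are related by a unique conformal map. A triangular graph is thus
specified, up to equivalence, by its three \emph{angle pairs}
$(\alpha_j,\beta_j)$. In order to count surfaces we must know when
different graphs generate the same one.

\begin{defn}
A triangular graph is \emph{primitive} if its three angle pairs are
distinct.
\end{defn}

The following Lemma is Elser's \cite{Elser}. We include a short proof.

\begin{lem}\label{chords}
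If $P|Q$ is primitive, then $f$ maps no segment in $P$ into a line.
\end{lem}
\begin{proof}
If $f$ maps a segment into a line, then by analyticity it maps the whole
chord $\gamma$ of $P$ containing that segment onto a chord of $Q$. Call
such a chord real. Recall that $f$ extends conformally across the open
sides of $P$.

Suppose neither end of $\gamma$ is a vertex. Then $\gamma$ cuts off a
triangle, which $f$ maps onto a triangle, preserving the angles at both
ends of $\gamma$. These triangles are similar, and by uniqueness $f$ is
the similarity, which we have excluded. So every real chord joins a
vertex to an interior point $m$ of the opposite side.

Near $m$, the map $f$ intertwines the reflections in this side and in
its image. The mirror image of the line of $\gamma$ is therefore also
mapped into a line. Unless $\gamma$ is perpendicular to the side, this
gives a second real chord ending at $m$, which misses the vertices. So
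every real chord is an altitude.

Let $\gamma$ be the altitude from $x_3$, and let $s,s'$ be the
reflections in $\gamma$ and $f(\gamma)$. Then $fs=s'f$ on the convex set
$P\cap sP$ and on its closure. If $\alpha_1\neq\alpha_2$, then $s$
carries the shorter of the two sides at $x_3$ onto a real chord that is
not an altitude, which is impossible. Hence $sP=P$ and $s'Q=Q$, and the
angle pairs at $v_1$ and $v_2$ coincide.
\end{proof}

\begin{lem}\label{unique}
Every surface generated by a triangular graph is generated by a
primitive one. Two primitive graphs generate equivalent surfaces if and
only if they have the same set of angle pairs.
\end{lem}
\begin{proof}
If two angle pairs coincide, both triangles are isosceles and, by
uniqueness, $f$ intertwines their reflections. Half of the graph is then
a triangular graph with the same continuation. Its angle pairs have the
form $(\alpha,\beta)$, $(\frac\pi2-\alpha,\frac\pi2-\beta)$,
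$(\frac\pi2,\frac\pi2)$, and are distinct because $\alpha\neq\beta$.

Graphs with the same angle pairs are equivalent, possibly after one of
them is replaced by its image under $\sigma_1$, which reverses the
cyclic order and does not change the surface.

Conversely, let $P|Q$ and $P'|Q'$ be primitive, with maps $f$ and
$\tilde f$, and suppose $[P|Q]=[P'|Q']$. Countably many images of
$\bar P'|\bar Q'$ under its edge group cover $P|Q$, so by Baire's theorem
one of them contains an open piece of $P|Q$. Replacing $P'|Q'$ by this
image, we have $f=\tilde f$ on the nonempty convex set $P\cap P'$. If
$P\not\subset P'$, then $P$ contains a segment of a side of $P'$, and
$f$ maps this segment into a side of $Q'$. This contradicts Lemma
\ref{chords}. So $P\subset P'$, and by symmetry the two graphs are
equal.
\end{proof}

The last argument shows that an image of a primitive graph under $G$
which shares an open piece with the graph must equal it. Such an element
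fixes the three vertices and is the identity. For a primitive discrete
graph, $C$ is therefore the normalization of the curve $[P|Q]/\Lambda$.

\subsection{The thirty-five surfaces}

We can now give the classification for arbitrary triangles.

\begin{thm}\label{triangles}
Up to linear transformations, triangular graphs generate exactly
thirty-five discrete Riemann surfaces, each invariant under a discrete
lattice of rank four. Twenty-three are periodic and are listed in Table
\ref{periodic}. Twelve are quasiperiodic and are listed in Table
\ref{quasi}.
\end{thm}
\begin{proof}
By Lemma \ref{unique} we must count the sets of three distinct angle
pairs that satisfy (A) or (B) of Theorem \ref{criterion}.

The angles of a kaleidoscopic triangle are all multiples of $\pi/4$ or
all multiples of $\pi/6$. In units of $\pi/12$ the possibilities are
\[
(2,4,6),\qquad(4,4,4),\qquad(3,3,6),\qquad(2,2,8).
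\]
All four are kaleidoscopic: the first three are chambers, and the last
is a union of two chambers. The scalene triangle $(2,4,6)$ can be
matched with itself in five nontrivial ways. It can be matched with the
other three in $1+3+3=7$ ways, and in each of these it may be either $P$
or $Q$. All these graphs are primitive. If neither triangle is scalene,
primitivity excludes $(4,4,4)$ and forbids matching apex with apex. This
leaves one graph for each of the four ordered pairs formed from
$(3,3,6)$ and $(2,2,8)$. The total is $5+14+4=23$.

In case (B), Lemma \ref{module} gives $M=K(v_2-v_1)$. So a triangular
graph of type $(n,k)$ satisfies (B) exactly when $n=5,8,10$ or $12$. Fix
such an $n$, and positive integers $a_1,a_2,a_3$ with sum $n$ and no
common factor. Then $b_j$ must be the least positive residue of $ka_j$.
These residues have sum $n$ or $2n$, and the two cases are exchanged by
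$k\mapsto-k$. Hence exactly one of the two units $k\not\equiv\pm1$
defines a triangle $Q$. The resulting map is not linear, because the
$a_j$ have no common factor and $k\not\equiv1$. The graph is primitive
exactly when the $a_j$ are distinct. The partitions of $5,8,10,12$ into
three distinct parts without a common factor number $0,2,4,6$
respectively, for a total of $12$.

The first twenty-three surfaces are periodic and the last twelve are
not, so the lists are disjoint. The remaining entries of the tables are
computed in the appendix.
\end{proof}

\begin{table}[t]
\centering
\begin{tabular}{|c|l||c|c|c|c|}
\hline
$P$&\multicolumn{1}{c||}{$Q$}&surfaces&$H$&orders of $h_j$&genus\\ \hline
$(2,4,6)$&$(4,2,6)^{*}$&1&$\ZZ_6\times\ZZ_2$&$6,6,2$&2\\
$(2,4,6)$&$(2,6,4)$&1&$\ZZ_6\times\ZZ_6$&$6,6,6$&10\\
$(2,4,6)$&$(6,4,2)$&1&$\ZZ_6\times\ZZ_3$&$6,3,6$&4\\
$(2,4,6)$&$(4,6,2)$&2&$\ZZ_6\times\ZZ_6$&$6,6,6$&10\\ \hline
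$(2,4,6)$&$(4,4,4)$&2&$\ZZ_6\times\ZZ_3$&$6,3,6$&4\\
$(2,4,6)$&$(3,3,6)^{*}$&2&$\ZZ_{12}\times\ZZ_2$&$12,12,2$&5\\
$(2,4,6)$&$(3,6,3)$&2&$\ZZ_{12}$&$12,6,4$&4\\
$(2,4,6)$&$(6,3,3)$&2&$\ZZ_{12}\times\ZZ_2$&$6,12,4$&7\\
$(2,4,6)$&$(2,2,8)$&2&$\ZZ_6\times\ZZ_6$&$6,6,6$&10\\
$(2,4,6)$&$(2,8,2)$&2&$\ZZ_6\times\ZZ_3$&$6,3,6$&4\\
$(2,4,6)$&$(8,2,2)$&2&$\ZZ_6\times\ZZ_6$&$6,6,6$&10\\ \hline
$(3,3,6)$&$(3,6,3)$&1&$\ZZ_4\times\ZZ_4$&$4,4,4$&3\\
$(3,3,6)$&$(2,8,2)$&2&$\ZZ_{12}\times\ZZ_2$&$12,12,6$&9\\
$(2,2,8)$&$(2,8,2)$&1&$\ZZ_6\times\ZZ_2$&$6,6,6$&4\\ \hline
\end{tabular}
\caption{The twenty-three periodic surfaces. Angles are in units of
$\pi/12$ and are matched in the order shown. A row counts twice when
exchanging $P$ and $Q$ gives a different surface.}\label{periodic}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|l||c|c|}
\hline
$(n,k)$&$P$&\multicolumn{1}{c||}{$Q$}&genus&$\rho\,|Q|$\\ \hline
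$(8,5)$&$(1,2,5)$&$(5,2,1)$&3&$1/8$\\
$(8,3)$&$(1,3,4)$&$(3,1,4)^{*}$&2&$1/16$\\ \hline
$(10,3)$&$(1,2,7)$&$(3,6,1)$&4&$1/5$\\
$(10,7)$&$(1,3,6)$&$(7,1,2)$&4&$1/5$\\
$(10,3)$&$(1,4,5)$&$(3,2,5)^{*}$&2&$1/20$\\
$(10,7)$&$(2,3,5)$&$(4,1,5)^{*}$&2&$1/20$\\ \hline
$(12,7)$&$(1,2,9)$&$(7,2,3)$&4&$1/4$\\
$(12,5)$&$(1,3,8)$&$(5,3,4)$&3&$1/12$\\
$(12,7)$&$(1,4,7)$&$(7,4,1)$&4&$1/6$\\
$(12,5)$&$(1,5,6)$&$(5,1,6)^{*}$&3&$1/8$\\
$(12,7)$&$(2,3,7)$&$(2,9,1)$&4&$1/4$\\
$(12,5)$&$(3,4,5)$&$(3,8,1)$&3&$1/12$\\ \hline
\end{tabular}
\caption{The twelve quasiperiodic surfaces. Angles are in units of
$\pi/n$, and $H=\ZZ_n$. The last column is the density of a generic
section times the area of $Q$.}\label{quasi}
\end{table}

The asterisks mark the seven surfaces of \cite{Elser}. For the three
periodic ones $H$ is not cyclic, so $G/\Lambda$ has the order given
there but is not dihedral.

\section{Classification of discrete Riemann surfaces generated by
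conformal maps of convex polygons}

\subsection{Trapezoids}

Let $P$ be a trapezoid with horizontal parallel sides and unequal base
angles $\alpha,\beta$, and let $Q$ be its mirror image in a vertical
line. Number the corners of each counterclockwise from the lower left,
so that the angles are
\begin{equation}\label{trapAngles}
(\alpha,\beta,\pi-\beta,\pi-\alpha)\quad\text{and}\quad
(\beta,\alpha,\pi-\alpha,\pi-\beta).
\end{equation}
Map $P$ conformally onto a rectangle, corners to corners. The mirror
image of this map takes $Q$ onto the same rectangle. Composing, we
obtain a graph $P|Q$ in which corners with the same number correspond.
We call it a \emph{trapezoidal graph}.

\begin{lem}\label{trapezoids}
If $(\alpha,\beta)=(\pi/n,\pi-\pi/n)$ with $n=3,4$ or $6$, every
trapezoidal graph is discrete. If $(\alpha,\beta)=(\pi/n,\pi/2-\pi/n)$
with $n=8$ or $12$, a trapezoidal graph is discrete if and only if the
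ratio of its parallel sides is rational. For each of these five values
of $n$, the graphs generate infinitely many inequivalent discrete
surfaces with $H=\ZZ_n$ and $\Lambda\cap Y=0$.
\end{lem}
\begin{proof}
Put $v_1=(0,0)$ and $v_2=(1,1)$. In the first case $P$ is a
parallelogram, the type is $(n,-1)$, and Lemma \ref{module} gives
$\dim_{\QQ}M=4$. The projection of $M$ to $X$ has image $K+Kx_4$, so it
is injective except for the countably many parallelograms with
$x_4\in K$.

In the second case the angles \eqref{trapAngles}, in units of $\pi/n$,
are $(1,3,5,7)$ and $(3,1,7,5)$, or $(1,5,7,11)$ and $(5,1,11,7)$. The
type is $(8,3)$ or $(12,5)$. The slanted sides of $P$ meet, when
extended, at $c=(1+\zeta)/2$, and those of $Q$ meet at $\kappa c$. If
the upper side has length $q\in(0,1)$, then
\begin{equation}\label{trapVertices}
v_4=(1-q)(c,\kappa c),\qquad v_3=v_4+(q,q).
\end{equation}
So \eqref{conjugate} holds exactly when $q\in K$ and $\kappa q=q$. Since
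$\kappa$ and complex conjugation generate the Galois group of $K$, this
means $q\in\QQ$.

It remains to distinguish the surfaces. Parameterize the graph by the
disk $|u|<1$, with the vertices at $1,e^{i\theta},-1,-e^{i\theta}$. The
number $\theta\in(0,\pi)$ determines the shape of the trapezoid. By the
Schwarz--Christoffel formula,
\begin{equation}\label{slope}
\left(\frac{dy}{dx}\right)^{n}=\text{const}\cdot
\left(\frac{u^2-1}{u^2-e^{2i\theta}}\right)^{m},
\qquad m=\frac{n(\beta-\alpha)}{\pi}\in\ZZ\setminus\{0\}.
\end{equation}
Every local branch of a discrete surface is parameterized by a
neighborhood of a point of $C$. At points over the vertices, $dy/dx$ is
$0$ or $\infty$. Elsewhere both $x$ and $u$ (or $1/u$) are local
coordinates. The points of a branch where $dy/dx$ is finite and nonzero
and $d^2y/dx^2=0$ are therefore those over $u=0$ and $u=\infty$. The two
values of \eqref{slope} at these points have ratio $e^{\pm2im\theta}$. A
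linear transformation multiplies $dy/dx$ by a constant and leaves this
ratio unchanged. So only finitely many values of $\theta$ occur in each
equivalence class.
\end{proof}

\begin{defn}
The \emph{side vector} of $P$ is $(x_2-x_1,\dots,x_1-x_N)\in\CC^N$. Fix
angles $\alpha_j,\beta_j\in(0,\pi)$ of type $(n,k)$ and a $\QQ$-subspace
$E\subset K^N$. The \emph{linear family} defined by these data consists
of all graphs with the given angles for which the side vector of $P$ is
a complex multiple of a vector in $E$.
\end{defn}

By \eqref{trapVertices}, the discrete trapezoidal graphs with $n=8$ or
$12$ form a linear family, with $E$ spanned by $(1,0,-1,0)$ and
$(1,c-1,0,-c)$.

\subsection{Period maps}

Until the end of Lemma \ref{families} we fix $N\geq4$ and angles
$\alpha_j,\beta_j\in(0,\pi)$ of type $(n,k)$, with $\phi(n)=4$,
$k\not\equiv\pm1$, and both angle sums equal to $(N-2)\pi$.

\begin{notation}
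$\T$ is the complex algebraic variety of tuples $t=(t_3,\dots,t_{N-1})$
of distinct numbers in $\CC\setminus\{0,1\}$, and $\T^{+}\subset\T$ is
the real cell $1<t_3<\dots<t_{N-1}$. Through \eqref{SC}, the points of
$\T^{+}$ correspond bijectively to the equivalence classes of graphs
with numbered vertices and the given angles. $\Sigma\subset\T^{+}$ is
the set of parameters of discrete graphs.
\end{notation}

For $t\in\T$ let $C_t$ be the smooth compact model of the curve
$w^n=\prod_{j<N}(z-t_j)^{a_j}$, with the automorphism
$h\colon w\mapsto\zeta w$. For $t\in\T^{+}$ this is the surface $C$ of
Section 2. Let $V\subset H^1(C_t,\QQ)$ be the kernel of the $n$th
cyclotomic polynomial in $h^{*}$. It is a vector space over $K$, with
$\zeta$ acting as $h^{*}$, and
\[
V\otimes\CC=V_X\oplus V_Y\oplus\bar V_X\oplus\bar V_Y,
\]
where $V_X$ and $V_Y$ are the eigenspaces for $\zeta$ and $\zeta^k$. The
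forms \eqref{SC} satisfy $\omega_X\in V_X$ and $\omega_Y\in V_Y$. We use
parallel transport to identify the spaces $V$ over $\T^{+}$, and locally
over $\T$. The exterior angles of either polygon, divided by $\pi$, lie
in $(0,1)$ and have sum $2$. This is the hypothesis of the following
result; see also the account in \cite{Looijenga}.

\begin{thm}[Deligne and Mostow \cite{DM}]\label{DM}
The Hermitian form $i\int\xi\wedge\bar\eta$ has signature $(1,N-3)$ on
$V_X$, and the holomorphic classes in $V_X$ are the multiples of
$\omega_X$. The map $p_X\colon t\mapsto[\omega_X]$ is a local
biholomorphism from $\T$ to the ball $B_X\subset\mathbb{P}(V_X)$ of
positive lines. The same holds with $Y$ in place of $X$.
\end{thm}

We give $V_X$ coordinates as follows. For $t\in\T^{+}$ choose,
continuously in $t$, a sheet of $C_t$ over the upper half plane, with
boundary arcs $I_1,\dots,I_N$. A class in $V_X$ is represented by a
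closed form $\xi$ with $h^{*}\xi=\zeta\xi$, unique up to $du$ with
$h^{*}u=\zeta u$. Such a function $u$ vanishes at the ends of the arcs,
since each end is fixed by a nontrivial power of $h$. The integrals
$\int_{I_j}\xi$ therefore define a linear map $V_X\to\CC^N$, independent
of $t\in\T^{+}$. It is injective because the arcs $h^mI_j$ form the
1-skeleton of a cell decomposition of $C_t$. We regard $V_X$, and
likewise $V_Y$, as a subspace of $\CC^N$. Then $p_X(t)$ and $p_Y(t)$ are
the lines through the side vectors of $P$ and $Q$, and by
\eqref{conjugate} a point $t\in\T^{+}$ belongs to $\Sigma$ if and only
if
\begin{equation}\label{Sigma}
p_X(t)=[e]\quad\text{and}\quad p_Y(t)=[\kappa e]\quad
\text{for some nonzero }e\in K^N .
\end{equation}

Let $\Sieg$ be the Siegel space of Hodge structures of weight one on $V$
polarized by the cup product. We describe such a structure by the real
operator $J$ that equals $i$ on $V^{1,0}$. A pair of lines in
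$B_X\times B_Y$ defines a point of $\Sieg$: take $J=i$ on these lines,
and $J=-i$ on their orthogonal complements in $V_X$ and $V_Y$. This
embeds $B_X\times B_Y$ as a closed complex submanifold of $\Sieg$. The
induced metric is invariant under both unitary groups, so it is a
product of multiples of the usual metrics of the balls. The map
$p=(p_X,p_Y)$ is the period map of $V$. If $\Gamma$ is the stabilizer of
the integral lattice in the symplectic group of $V$, then $p$ induces an
algebraic map from $\T$ to the moduli space $\Gamma\backslash\Sieg$ of
polarized abelian varieties.

\begin{defn}
A point $J\in\Sieg$ is a \emph{CM point} if $J\in R\otimes\RR$ for a
commutative semisimple subalgebra $R$ of
$\operatorname{End}_{\QQ}(V)$. A \emph{special domain} is an orbit
$D=L(\RR)^{+}\cdot J_0\subset\Sieg$, where $L$ is an algebraic group of
symplectic similitudes of $V$, defined over $\QQ$, whose real points
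include all nonzero $a+bJ_0$ with $a,b\in\RR$, and where $L(\RR)^{+}$ is
the identity component.
\end{defn}

A special domain is a closed, connected, totally geodesic complex
submanifold of $\Sieg$ \cite{Linearity}. From the definition, each
$J\in D$ lies in $\operatorname{Lie}(L)\otimes\RR$.

\begin{thm}[Tsimerman \cite{Tsimerman}]\label{AO}
An irreducible closed subvariety of $\Gamma\backslash\Sieg$ in which the
CM points are Zariski dense is the image of a special domain.
\end{thm}

The theorem is stated in \cite{Tsimerman} for principal polarizations.
The other quotients have a finite cover in common with that one, so the
choice of $\Gamma$ is immaterial.

\subsection{The finiteness restriction}

We identify $K\otimes\RR$ with $\CC\times\CC$ by $c\mapsto(c,\kappa c)$.
The pair $(c,c')$ then acts on $V_X$ as $c$ and on $V_Y$ as $c'$.

\begin{lem}\label{CM}
Let $t\in\Sigma$. There is a $K$-linear involution $s$ of $V$ that fixes
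$\omega_X$ and $\omega_Y$ and equals $-1$ on their orthogonal
complements in $V_X$ and $V_Y$. The point $p(t)$ is $J=(i,i)s$, and it
is a CM point.
\end{lem}
\begin{proof}
The pair $(x,y)$ maps $C_t$ to the compact torus $(X\times Y)/\Lambda$.
The first rational cohomology of the torus pulls back to a rational
subspace $V_0$ whose complexification is spanned by $\omega_X$,
$\omega_Y$ and their conjugates. Thus $V_0$ is a $K$-line in $V$ on
which the cup product is nondegenerate. Let $s$ be $1$ on $V_0$ and $-1$
on its orthogonal complement. By Theorem \ref{DM}, the real operators
$J$ and $(i,i)s$ agree on $V_X$ and $V_Y$, so they are equal. In
particular $J\in K[s]\otimes\RR$.
\end{proof}

\begin{lem}\label{linear}
Let $Z\subset\T$ be an irreducible closed subvariety in which
$\Sigma\cap Z$ is Zariski dense.
\begin{enumerate}
\item[(i)] If $t\in\T^{+}$ is a smooth point of $Z$, there are a
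neighborhood $U$ of $t$ in $Z$, a subspace $W\subset V_X$ and an
injective linear map $T\colon W\to V_Y$ such that $p_X(U)$ is open in
$\mathbb{P}(W)$ and $p_Y=T\circ p_X$ on $U$.
\item[(ii)] If $n=5$ or $10$, then $Z$ is a point.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Since $p$ is an immersion, the map $\T\to\Gamma\backslash\Sieg$ has
discrete fibers. The Zariski closure of the image of $Z$ is thus
irreducible of dimension $\dim Z$. By Lemma \ref{CM} and Theorem
\ref{AO}, it is the image of a special domain $D$ of that dimension. Let
$U$ be a small connected neighborhood of $t$ in $Z$. Countably many
translates of $D$ by $\Gamma$ cover $p(U)$. By Baire's theorem and
analytic continuation one of them, which we again call $D$, contains
$p(U)$. The dimensions agree, so $p(U)$ is open in $D$. As $D$ is
connected, it follows that $D\subset B_X\times B_Y$.

Choose projective coordinates in which $B_X$ and $B_Y$ are unit balls
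and $p(t)=(0,0)$. Both $p_X$ and $p_Y$ are immersions, so the tangent
space of $D$ at the origin is
\begin{equation}\label{tangent}
\{(\xi,T_0\xi)\colon\xi\in W_0\},
\end{equation}
where $W_0$ is a complex subspace and $T_0$ is linear and injective.
Being totally geodesic, $D$ is the image of \eqref{tangent} under the
exponential map
\[
(\xi,\eta)\mapsto\left(\frac{\tanh\|\xi\|}{\|\xi\|}\,\xi,\;
\frac{\tanh\|\eta\|}{\|\eta\|}\,\eta\right).
\]
Hence $D$ projects into $W_0$, and is invariant under multiplication of
both coordinates by $e^{i\theta}$. Near the origin, $D$ is therefore the
graph of a holomorphic map on a ball in $W_0$ that commutes with
multiplication by $e^{i\theta}$. The power series of such a map has only
its linear term, $T_0$. Returning to homogeneous coordinates gives (i).

(ii) By density we may take the smooth point $t$ in $\Sigma$. Let $L$ be
the group that defines $D$, and $s$ the involution of Lemma \ref{CM}.
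The purely imaginary elements of $K$ form a $\QQ$-space $K^{-}$ of
dimension two, with $K^{-}\otimes\RR=i\RR\times i\RR$. Consider its
rational subspace
\[
F=\{c\in K^{-}\colon cs\in\operatorname{Lie}(L)\}.
\]
Since $\operatorname{Lie}(L)$ and $s$ are defined over $\QQ$, and
$J=(i,i)s$ lies in $\operatorname{Lie}(L)\otimes\RR$, we have
$(i,i)\in F\otimes\RR$. If $F$ had dimension one, it would be spanned by
an element $c$ with $\kappa c=c$. But for $n=5$ or $10$ the automorphism
$\kappa$ has order four and generates the Galois group, so $c$ would be
both rational and purely imaginary. Hence $F=K^{-}$.

It follows that $\exp(\theta\,(i,0)s)$ lies in $L(\RR)^{+}$ for all real
$\theta$, and so preserves $D$. In our coordinates it acts by
$(\xi,\eta)\mapsto(e^{-2i\theta}\xi,\eta)$. Since $T_0$ is injective,
the space \eqref{tangent} is invariant under these maps only if $W_0=0$.
Thus $\dim Z=0$.
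\end{proof}

For $n=8$ or $12$ the automorphism $\kappa$ fixes an imaginary quadratic
field. This is why the proof of (ii) does not apply to the trapezoids.

\begin{lem}\label{families}
The set $\Sigma$ is a finite union of linear families. If $n=5$ or $10$,
it is finite.
\end{lem}
\begin{proof}
For the second statement, apply Lemma \ref{linear}(ii) to the
irreducible components of the Zariski closure of $\Sigma$.

For the first, we show by induction on the dimension of a closed
subvariety $Z\subset\T$ that $\Sigma\cap Z$ is covered by finitely many
linear families, each contained in $\Sigma$. We may assume that $Z$ is
irreducible and $\Sigma\cap Z$ is dense in it. The singular locus of $Z$
is covered by the induction hypothesis. The smooth points of $Z$ in
$\T^{+}$ form a semialgebraic set, which has finitely many connected
components. In Lemma \ref{linear}(i), the germ of $Z$ determines $W$,
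and determines $T$ up to a scalar. These data are therefore constant on
each component. Fix one component, with its pair $(W,T)$.

Let $\Pi$ be the set of side vectors $e$, with $e_1=1$, of convex
polygons with angles $\alpha_j$. It is a convex open subset of a real
affine space of dimension $N-3$. By the Riemann mapping theorem and
Theorem \ref{DM}, $p_X\colon\T^{+}\to\Pi$ is a real analytic
diffeomorphism. Since $p_X$ is locally injective on $\T$, Lemma
\ref{linear}(i) shows that
\begin{equation}\label{global}
p_Y(p_X^{-1}(e))=[Te]
\end{equation}
on a nonempty open subset of $\Pi\cap W$. This set is convex and open in
a real affine subspace, so by analyticity \eqref{global} holds on all of
it. For $\lambda\in\CC$ define the $\QQ$-subspace
\[
E_\lambda=\{e\in W\cap K^N\colon Te=\lambda\,\kappa e\}.
\]
By \eqref{Sigma} and \eqref{global}, the linear family of each
$E_\lambda$ is contained in $\Sigma$, and every point of $\Sigma$ on our
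component belongs to one of these families.

It remains to see that finitely many values of $\lambda$ suffice. Choose
a maximal $K$-independent subset $e^1,\dots,e^r$ of
$\bigcup_\lambda E_\lambda$, with $e^i\in E_{\lambda_i}$. Let
$e\in E_\lambda$ be nonzero, and write $e=\sum c_ie^i$ with $c_i\in K$.
The vectors $\kappa e^i\in K^N$ are independent over $K$ and hence over
$\CC$, so the equation $Te=\lambda\,\kappa e$ gives
$c_i\lambda_i=\lambda\,\kappa c_i$ for each $i$. If $c_i\neq0$, it
follows that $e/c_i\in E_{\lambda_i}$. The families of
$E_{\lambda_1},\dots,E_{\lambda_r}$ therefore contain all the others in
their union.
\end{proof}

Collecting these results we obtain the classification for convex
polygons.

\begin{thm}\label{convex}
Up to linear transformations, the discrete convex graphs, with any
number of vertices, are:
\begin{enumerate}
\item[(a)] all graphs of nonlinear conformal maps between two convex
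kaleidoscopic polygons;
\item[(b)] all graphs with four vertices in which
$\beta_j=\pi-\alpha_j$, and the $\alpha_j$ are all multiples of $\pi/4$
or all multiples of $\pi/6$;
\item[(c)] the members of finitely many linear families with $H=\ZZ_8$
or $\ZZ_{12}$;
\item[(d)] finitely many graphs with $H=\ZZ_5$ or $\ZZ_{10}$.
\end{enumerate}
The number of inequivalent quasiperiodic discrete surfaces generated by
convex graphs with $|H|=n$ is infinite for $n=3,4,6,8,12$, finite and
positive for $n=5,10$, and zero for all other $n$.
\end{thm}
\begin{proof}
Class (a) is case (A) of Theorem \ref{criterion}, and its surfaces are
periodic. Consider a convex graph satisfying (B). Its angles lie in
$(0,\pi)$. If $k\equiv1$, then $\beta_j=\alpha_j$ and $f$ is linear by
\eqref{SC}, which is excluded. So when $\phi(n)\leq2$ we have $n=3,4$ or
$6$ and $k\equiv-1$, that is, $\beta_j=\pi-\alpha_j$. Adding the two
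angle sums gives $2(N-2)\pi=N\pi$, so $N=4$. Conversely, every graph in
(b) has $\dim_{\QQ}M=4$ by Lemma \ref{module}, and is discrete.

Now let $\phi(n)=4$. Each exterior angle is at least $\pi/n$, so
$N\leq2n$ and there are only finitely many choices of angles. A choice
with $N=3$ gives a single graph, which is a linear family with
$\dim E=1$. For $N\geq4$ we apply Lemma \ref{families}. This gives (c)
and (d).

In the last statement, the infinite cases are supplied by Lemma
\ref{trapezoids}. Examples with $n=10$ appear in Table \ref{quasi}, and
the triangles with angles $\frac\pi5(1,1,3)$ and $\frac\pi5(2,2,1)$ give
an example with $n=5$.
\end{proof}

Theorem \ref{AO} supplies no bound, so the proof does not list the
families in (c) or the graphs in (d). In particular we do not know
whether polygons give any discrete surface with five-fold symmetry
beyond the four in Table \ref{quasi}. For nonconvex polygons Theorem
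\ref{criterion} still decides each case, but the signatures in Theorem
\ref{DM} change and the proof of Lemma \ref{CM} no longer applies.

\appendix
\section{Appendix}

We explain the entries of the two tables. In Table \ref{periodic}, $H$
is the subgroup of $\ZZ_{12}\times\ZZ_{12}$ generated by the three angle
pairs. If $m_j$ is the order of $h_j$, the Riemann--Hurwitz formula for
$C$ gives the genus $g$ in both tables:
\begin{equation}
2g-2=|H|\left(1-\frac1{m_1}-\frac1{m_2}-\frac1{m_3}\right).
\end{equation}

For the density we use Elser's theorem \cite{Elser}. If a triangular
graph has a discrete lattice $\Lambda$ of rank four and covolume
$|\Lambda|$, then for all but countably many $x$ the section $\A(x)$ has
density $\rho=|G/\Lambda|\,|P|/|\Lambda|$, where $|P|$ is the area of
$P$.

In each row of Table \ref{quasi} some $a_j$ is prime to $n$. Renumber so
that it is $a_1$, and put $v_1=(0,0)$, $v_2=(1,1)$. Then $h_1$ generates
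$H$, so $G^{+}$ is generated by $r_1$ and the translation by $1-h_2$.
Hence $\Lambda=(1-\zeta^{a_2})\ZZ[\zeta]\,v_2$. Let
$\nu_j=16\sin^2\alpha_j\sin^2\beta_j$ be the norm of $1-\zeta^{a_j}$,
and let $d$ be the discriminant of $K$. The covolume of $\Lambda$ and
the law of sines give
\[
|\Lambda|=\frac{\nu_2\sqrt d}{4},\qquad
|P|\,|Q|=\frac1{16}\sqrt{\frac{\nu_1\nu_2}{\nu_3}} .
\]
Since $|G/\Lambda|=2n$, we obtain
\begin{equation}
\rho\,|Q|=\frac n2\sqrt{\frac{\nu_1}{d\,\nu_2\nu_3}} .
\end{equation}
Here $d=256,125,144$ for $n=8,10,12$, and $\nu_j=16,9,4,5,1,2,1,1$ for
$m_j=2,3,4,5,6,8,10,12$. The values in the four starred rows agree with
the densities found in \cite{Elser}.

\end{document}
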